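\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}{\varepsilon}
\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{nota}[lma]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Tracial rank zero and finite group actions]{Tracial rank zero for arbitrary finite group actions on simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the crossed product of a simple C*-algebra $A$ with tracial rank zero by a finite group has tracial rank zero. The action is arbitrary, and $A$ need not be unital, separable, nuclear, or $\mathcal Z$-stable. If $A$ is exact, the crossed product has tracial rank zero if and only if it has real rank zero and its traces are quasidiagonal. If in addition it is separable and satisfies the UCT, real rank zero suffices. For general $A$, quasidiagonality must be replaced by a spatial condition on the extreme traces which are not induced from $A$. This is unavoidable: every nontrivial finite group has an outer action on a simple separable unital C*-algebra with tracial rank zero whose crossed product has real rank zero and only quasidiagonal traces, but does not have tracial rank zero. The positive results hold for inclusions of finite index.
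\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Phillips proved that tracial rank zero passes from a simple unital C*-algebra to its crossed product by a finite group action with the tracial Rokhlin property \cite[Theorem~2.6]{Ph}. Forough and Golestani removed the unit and weakened the hypothesis to the weak tracial Rokhlin property \cite[Theorem~1.4]{FG}. There are related theorems for inclusions of finite index \cite{OT} and for compact groups \cite{MP}, again under Rokhlin type hypotheses. Some hypothesis is needed, since Elliott found an outer action of $\mathbb Z/2\mathbb Z$ on a simple AF~algebra whose crossed product does not have real rank zero \cite[Example~9]{El}.

For separable unital \emph{nuclear} algebras, more is now known. The crossed product is $\mathcal Z$-stable for every action \cite{OAI,Gar}. Combining this with \cite{CETWW} and \cite[Theorem~2.1]{Wi}, one sees that it has tracial rank zero if it has real rank zero and only quasidiagonal traces. These arguments do not apply in the setting of \cite{Ph,FG}. Indeed, even an exact simple C*-algebra with tracial rank zero need not be $\mathcal Z$-stable \cite{NW}.

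In this paper we give a necessary and sufficient condition, valid for all finite group actions on all simple C*-algebras with tracial rank zero. It uses the following notion.

\begin{df}\label{df_taf}
Let $F$ be a finite subset of a C*-algebra $C$ and let $\ep>0$. A finite dimensional C*-subalgebra $D\subseteq C$ is an \emph{$(F,\ep)$-summand} if
\[
\operatorname{dist}(b1_D,D)<\ep\qquad\text{for all } b\in F\cup F^*.
\]
A tracial state $\tau$ on a unital C*-algebra $B$ is \emph{tracially AF} if for every finite set $F\subseteq B$ and every $\ep>0$ there is a $(\pi_\tau(F),\ep)$-summand $D\subseteq\pi_\tau(B)''$ with $\tau(1_D)>1-\ep$.
\end{df}

The distance is taken in operator norm, but only one trace is involved and $D$ need not lie in $B$. Compressing to $D$ shows that a tracially AF trace is quasidiagonal. See \cite{Br} for related approximation properties of traces.

A crossed product of a simple C*-algebra with tracial rank zero by a finite group is a finite direct sum of simple C*-algebras (see Section~\ref{sec_cross}). We say that such a sum has tracial rank zero if each term does. Our main result is the following. We leave out elementary algebras, whose crossed products are finite sums of elementary algebras.

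\begin{thm}\label{thm_main}
Let $A$ be a simple nonelementary C*-algebra with tracial rank zero, and let $\alpha\colon G\to\Aut(A)$ be any action of a finite group. Fix a nonzero projection $p\in A$, set $B=p(A\rtimes_\alpha G)p$, and let $E\colon B\to pAp$ be the canonical conditional expectation.
\begin{enumerate}
\item\label{main1} $A\rtimes_\alpha G$ has real rank zero if and only if the image of $K_0(B)$ is dense in $\Aff(T(B))$.
\item\label{main2} $A\rtimes_\alpha G$ has tracial rank zero if and only if it has real rank zero and every extreme $\tau\in T(B)$ with $\tau\neq\tau\circ E$ is tracially AF.
\item\label{main3} If $A$ is exact, then $A\rtimes_\alpha G$ has tracial rank zero if and only if it has real rank zero and every $\tau\in T(B)$ is quasidiagonal.
\item\label{main4} If $A$ is separable and exact and $A\rtimes_\alpha G$ satisfies the UCT, then $A\rtimes_\alpha G$ has tracial rank zero if and only if it has real rank zero.
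\end{enumerate}
Whenever $A\rtimes_\alpha G$ has tracial rank zero, so does $A^\alpha$.
\end{thm}

Under the weak tracial Rokhlin property the conditions in \eqref{main1} and \eqref{main2} hold automatically, so the theorem contains the permanence result of Forough and Golestani (Remark~\ref{rem_FG}). We deduce it from a theorem on inclusions of finite Watatani index (Theorem~\ref{thm_index}).

One would like the conclusion of \eqref{main4}, or at least that of \eqref{main3}, to hold for all $A$. Our second result shows that both fail, for every nontrivial group.

\begin{thm}\label{thm_example}
Let $G$ be a nontrivial finite group. There are a simple separable unital C*-algebra $A$ with tracial rank zero and a pointwise outer action $\alpha\colon G\to\Aut(A)$ such that $A\rtimes_\alpha G$ is simple, has real rank zero, and has only quasidiagonal tracial states, but does not have tracial rank zero.
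\end{thm}

We do not know whether the UCT can be omitted from \eqref{main4}. By \eqref{main3} and Lemma~\ref{lem_inj}, this is a special case of the question whether faithful amenable traces on exact C*-algebras are quasidiagonal \cite{TWW,Gabe}.

Several ideas in the proofs come from earlier work. In Proposition~\ref{prop_gamma} we obtain a Haar unitary from quadratic expressions in commuting copies of a central sequence. This idea is due to \cite{OAI}, and we learned it from \cite{Gar}. Here it is combined with an estimate for Choi matrices, which allows us to treat all traces of a finite index extension without $\mathcal Z$-stability. The passage from one trace to all traces by property~$\Gamma$ and convexity is modeled on \cite{CETWW}. Proposition~\ref{prop_exact} adapts the excision argument of Matui and Sato \cite{MS12,MS14}, using exactness as Dadarlat does in \cite{Da97}. In Theorem~\ref{thm_example}, the ladder of representations of $\mathrm{SL}_3(\mathbb Z)$ is Ozawa's \cite{Oz}, and the recurrence for ranks follows Moradi \cite{Mo}. We add broken copies of the ladder, permuted freely by $G$. They allow the ladder to be cut by Berg's technique \cite{Be}, but not equivariantly.

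The general criteria for real rank zero and tracial rank zero which we need are proved in Appendix~\ref{app}.

\section{Summands and ultrapowers}\label{sec_pre}

In this section we fix notation and collect the known results used later.

\begin{nota}
Let $B$ be a unital C*-algebra.
\begin{enumerate}
\item We write $\precsim$ for Cuntz subequivalence and $\Her(b)$ for the hereditary subalgebra generated by $b\geq0$.
\item $T(B)$ is the set of tracial states. Traces are extended to matrices over $B$ without normalization, and $d_\tau(b)=\lim_n\tau(b^{1/n})$. We set $N_\tau=\pi_\tau(B)''$, and regard $B$ as a subalgebra of $N_\tau$ when $\tau$ is faithful.
\item A tracial state is \emph{quasidiagonal} if it is the pointwise limit of $\mathrm{tr}\circ\psi_i$ for a net of unital completely positive (u.c.p.) maps $\psi_i\colon B\to M_{k_i}$ which is asymptotically multiplicative in norm.
\item Fix a free ultrafilter $\omega$ on $\mathbb N$. The norm ultrapower of $B$ is $B_\omega$, and the tracial ultrapower of $N_\tau$ is $N_\tau^\omega$. A \emph{limit trace} on $B_\omega$ has the form $(b_n)\mapsto\lim_\omega\tau_n(b_n)$ with $\tau_n\in T(B)$. The supremum of $|\sigma((b_n))|$ over limit traces $\sigma$ equals $\lim_\omega\sup_{\tau\in T(B)}|\tau(b_n)|$.
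\item Tensor products of C*-algebras are minimal.
\end{enumerate}
\end{nota}

If $D$ is an $(F,\ep)$-summand and $b\in F$, then $\|[1_D,b]\|<\ep$ and $\operatorname{dist}(1_Db1_D,D)<\ep$. Thus a simple unital C*-algebra $B$ has tracial rank zero if and only if, for all $F$ and $\ep$ and every nonzero $x\in B_+$, there is a nonzero $(F,\ep)$-summand $D\subseteq B$ with $1-1_D\precsim x$ (see \cite[Theorem~A.5]{FG}).

We use the following standard facts.
\begin{itemize}
\item[(F1)] Let $A$ be simple, unital, and infinite dimensional, with tracial rank zero. Then $A$ has real rank zero, $T(A)\neq\varnothing$, and traces determine the order on projections over $A$ \cite[Chapter~3]{Lin}. Hence a positive element $b$ and a projection $q$ over $A$ satisfy $b\precsim q$ if $d_\tau(b)<\tau(q)$ for all $\tau$. Summands can be chosen with $\sup_\tau\tau(1-1_D)$ arbitrarily small, so every $\tau\in T(A)$ is tracially AF and $N_\tau$ is injective. Among simple C*-algebras, tracial rank zero is invariant under Morita equivalence \cite[Theorem~A.24]{FG}.

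\item[(F2)] Real rank zero passes to corners, ultrapowers, and Morita equivalent algebras, and finite dimensional subalgebras of quotients of real rank zero algebras lift (see \cite{BP,Lin}). Let $B$ be simple, unital, and infinite dimensional, with real rank zero and $T(B)\ne\varnothing$. For every projection $p\in B$, $k\in\mathbb N$, and $\eta>0$, there is a homomorphism $\iota\colon M_k\to pBp$ with $\sup_\tau\tau(p-\iota(1))<\eta$ \cite{Zh}. In particular, $K_0(B)$ has dense image in $\Aff(T(B))$.

\item[(F3)] Von Neumann subalgebras of an injective tracial von Neumann algebra are injective. An injective tracial von Neumann algebra with separable predual is hyperfinite \cite{Co}. It therefore has a unital trace preserving embedding in $N^\omega$ for any $\mathrm{II}_1$ factor $N$, and any two such embeddings are unitarily conjugate.

\item[(F4)] Let $\tau\in T(B)$ be faithful. The canonical map $\pi\colon B_\omega\to N_\tau^\omega$ is onto. If $J$ is its kernel and $S\subseteq B_\omega$ is a separable C*-subalgebra, there is a positive contraction $c\in J\cap S'$ with $cy=y$ for all $y\in S\cap J$ \cite[Sections~3 and~4]{KR}. (One applies a diagonal argument to a quasicentral approximate identity of $S\cap J$, so $B$ need not be separable.)
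\end{itemize}

\begin{lma}\label{lem_proj}
Let $C$ be a unital C*-algebra with real rank zero, let $D\subseteq C$ be finite dimensional, let $h\in C\cap D'$ be positive, and let $\eta>0$. There is a projection $r\in\Her(h1_D)\cap D'$ with $\|(1-r)h1_D\|<\eta$.
\end{lma}

\begin{proof}
The algebra $1_DC1_D\cap D'$ contains $h1_D$. It is isomorphic to a finite direct sum of corners of $C$, so it has real rank zero.
\end{proof}

A finite dimensional subalgebra $D\subseteq B_\omega$ is represented by a sequence of homomorphisms $D\to B$. If $D$ is an $(F,\ep)$-summand with $F\subseteq B$, then so are the images of $\omega$-almost all of them.

\begin{df}
Let $B$ be a simple unital C*-algebra with $T(B)\neq\varnothing$.
\begin{enumerate}
\item $B$ has \emph{Property~$(\mathrm C)$} if for every nonzero $x\in B_+$ there is $\delta>0$ such that $b\precsim x$ for every positive matrix $b$ over $B$ with $\sup_\tau d_\tau(b)<\delta$.
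\item $B$ has \emph{Property~$(\Gamma)$} if for every separable C*-subalgebra $S\subseteq B$ and every $k\in\mathbb N$ there are orthogonal positive contractions $e_1,\dots,e_k\in B_\omega\cap S'$ with $\sigma(e_ib)=\sigma(b)/k$ for all $b\in S$, all $i$, and all limit traces $\sigma$.
\end{enumerate}
\end{df}

The second property is a form of the uniform property~$\Gamma$ of \cite{CETWW}.

\section{Tracially AF traces}\label{sec_traces}

We first show that, in the presence of real rank zero, summands can be moved from the von Neumann algebra into the C*-algebra and only extreme traces need to be tested. We then give two sufficient conditions for an extreme trace to be tracially AF.

\begin{lma}\label{lem_lift}
Let $B$ be unital with real rank zero, let $\tau\in T(B)$ be faithful, and let $F\subseteq B$ be finite. For every $(F,\ep)$-summand $D\subseteq N_\tau^\omega$ and every $\eta>0$, there is an $(F,\ep)$-summand $D_1\subseteq B$ with $\tau(1_{D_1})>\tau(1_D)-\eta$.
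\end{lma}

\begin{proof}
Lift $D$ to a homomorphism $\iota\colon D\to B_\omega$, and choose $c$ as in (F4) for $S=C^*(F,\iota(D))$. By Lemma~\ref{lem_proj}, there is a projection $r\in\Her((1-c)\iota(1))\cap\iota(D)'$ with $\|(1-r)(1-c)\iota(1)\|<1$. Then $\pi(r)=1_D$. Since $(S\cap J)r=0$, we have $\|yr\|\leq\|\pi(y)\|$ for $y\in S$. In particular,
\[
\|br-\iota(d)r\|\leq\|b1_D-d\|\qquad(b\in F\cup F^*,\ d\in D).
\]
So $r\iota(D)$ is an $(F,\ep)$-summand in $B_\omega$. Now pass to a representing sequence.
\end{proof}

Applying this lemma with $N_\tau$ in place of $B$, we see that in Definition~\ref{df_taf} it is enough to find $D$ in $N_\tau^\omega$.

\begin{lma}\label{lem_extreme}
Let $B$ be simple and unital with real rank zero, and suppose that its extreme tracial states are tracially AF. For every finite $F\subseteq B$, $\ep>0$, and $\tau\in T(B)$,
\[
\sup\{\tau(1_D)\colon D\subseteq B\text{ is an $(F,\ep)$-summand}\}=1.
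\]
\end{lma}

\begin{proof}
Denote the supremum by $\phi(\tau)$. The function $\phi$ is lower semicontinuous, and it equals $1$ at extreme points by Lemma~\ref{lem_lift}. By Bauer's minimum principle, it suffices to show that $\phi$ is concave.

Let $\tau=t\tau_1+(1-t)\tau_2$ with $0<t<1$, so that $\tau_1$ and $\tau_2$ extend normally to $N_\tau$. Let $D_1,D_2\subseteq B$ be $(F,\ep)$-summands, let $h_i$ be the center valued trace of $1_{D_i}$ in $N_\tau$, and let $z$ be the support of $(h_1-h_2)_+$. Then $D=zD_1+(1-z)D_2$ is an $(F,\ep)$-summand in $N_\tau$, and
\[
\tau(1_D)=\tau(\max(h_1,h_2))\geq t\tau_1(1_{D_1})+(1-t)\tau_2(1_{D_2}).
\]
Lemma~\ref{lem_lift} gives $\phi(\tau)\geq\tau(1_D)$, and concavity follows.
\end{proof}

\begin{lma}\label{lem_extend}
Let $B\subseteq C$ be a unital inclusion of simple infinite dimensional C*-algebras, where $C$ has tracial rank zero. If an extreme $\tau\in T(B)$ extends to some $\sigma\in T(C)$, then $\tau$ is tracially AF.
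\end{lma}

\begin{proof}
Given $F\subseteq B$ and $\ep$, choose an $(F,\ep)$-summand $D\subseteq C$ with $\sigma(1_D)>1-\ep$. The algebra $L=W^*(1,F,D)\subseteq N_\sigma$ is injective with separable predual. Its subalgebra $W^*(1,F)$ is also a subalgebra of the $\mathrm{II}_1$ factor $N_\tau$, with the same trace. By the existence statement in (F3) for $L$ and the uniqueness statement for $W^*(1,F)$, there is a trace preserving embedding $L\to N_\tau^\omega$ which fixes $F$. The image of $D$ is the required summand.
\end{proof}

\begin{prop}\label{prop_exact}
Let $B$ be a simple unital infinite dimensional exact C*-algebra. If $\tau\in T(B)$ is extreme and quasidiagonal and $N_\tau$ is injective, then $\tau$ is tracially AF.
\end{prop}

\begin{proof}
Let $F=F^*$ be a finite set of contractions containing $1$, let $F_1=\{ab\colon a,b\in F\}$, and let $0<\delta<1/4$. Represent $B$ unitally on a Hilbert space $H$. By exactness, there are u.c.p.\ maps $\theta\colon B\to M_l$ and $\eta_0\colon M_l\to B(H)$ with $\|\eta_0\theta(b)-b\|<\delta$ for $b\in F_1$.

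An irreducible representation of $B$ contains no nonzero compact operators. So the matrix form of Glimm's lemma approximates $\theta$ pointwise by maps $b\mapsto[\phi(x_i^*bx_j)]_{i,j}$, with $\phi$ a pure state. Excising $\phi$ (see \cite[Chapter~1]{BO} for both tools), we obtain $x_1,\dots,x_l\in B$ and $a\in B_+$ of norm one such that
\begin{equation}\label{eq_excise}
\big\|[ax_i^*bx_ja]_{i,j}-\theta(b)\otimes a^2\big\|<\delta\qquad(b\in F_1).
\end{equation}
After a small perturbation of $a$, there is a nonzero positive contraction $a_0\in B$ with $aa_0=a_0$. Set $S=C^*(F,a,x_1,\dots,x_l)$.

Write $N=N_\tau$, and let $J$ be the kernel of $N_\omega\to N^\omega$. Choose u.c.p.\ maps $\psi_n$ from $B$ to full matrix algebras $D_n$ which are asymptotically multiplicative and trace preserving on $S$. Embed each $D_n$ unitally in $N$. The induced map $\psi\colon B\to N_\omega$ is multiplicative on $S$. By (F3), after conjugating the $D_n$ by unitaries, we have $\psi(b)-b\in J$ for $b\in S$. Extending the $\psi_n$ to $B(H)$ and composing with $\eta_0$, we get a u.c.p.\ map $\eta\colon M_l\to N_\omega$ with
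\begin{equation}\label{eq_factor}
\|\eta\theta(b)-\psi(b)\|\leq\delta\qquad(b\in F_1).
\end{equation}

Choose projections $q_n\in N\cap D_n'$ of trace $1-\delta$ and put $q=(q_n)$. By (F4), there is a positive contraction $c\in J$ which commutes with $S$, $\psi(S)$, and $q$, and satisfies $(1-c)b=(1-c)\psi(b)$ for $b\in S$. Set $f=(1-c)(1-q)$. Then $bf=\psi(b)f=f\psi(b)=fb$ for $b\in S$, and
\[
\tau((af)^k)=\tau(\psi(a^k)(1-q))=\delta\tau(a^k)\geq\delta\tau(a_0)>0\qquad(k\in\mathbb N).
\]
Take spectral projections of a positive contractive lift of $af$ for intervals shrinking slowly enough to $\{1\}$. This gives a projection $Q\in N_\omega\setminus J$ with $afQ=Q$, and so $aQ=fQ=Q$.

Define a completely positive contraction $\zeta\colon M_l\to J$ by $\zeta(y)=(cq)^{1/2}\eta(y)(cq)^{1/2}$. Let $[t_{mi}]\in M_l(J)$ be the square root of $[\zeta(e_{ij})]$. Taking spectral projections of a lift of $\sum_{m,i} t_{mi}t_{mi}^*$, we find a projection $P\in J$ with $Pt_{mi}=t_{mi}$ for all $m,i$. Comparison in $N$ gives $y_1,\dots,y_l\in QN_\omega$ with $y_m^*y_{m'}=\delta_{mm'}P$. Put
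\[
T_i=\sum_m y_mt_{mi},\qquad s=\sum_i x_iT_i.
\]
Then $T_i^*T_j=\zeta(e_{ij})$ and $aT_i=fT_i=T_i=T_iq$. Thus $fs=s=sq$. The column $(T_i)$ is a contraction, so \eqref{eq_excise} and \eqref{eq_factor} give
\[
\|s^*bs-cq\psi(b)\|\leq\|s^*bs-\zeta\theta(b)\|+\delta\leq2\delta\qquad(b\in F_1).
\]

Set $v=(1-c)^{1/2}q+s$. For $b\in S$ we have $qbs=qfbs=0$. Hence $v=vq$ and $\|v^*bv-q\psi(b)\|\leq2\delta$ for $b\in F_1$. The partial isometry $w$ in the polar decomposition of $v$ therefore lies in $N_\omega$, with $w^*w=q$ and $\|w^*bw-q\psi(b)\|=O(\delta)$ for $b\in F_1$. Expanding the square, we get $\|bw-w\psi(b)\|^2=O(\delta)$ for $b\in F$. The implied constants are absolute.

Lift $w$ to $(w_n)$ with $w_n^*w_n=q_n$. Given $\ep>0$, if $\delta$ is small enough then $w_nD_nw_n^*$ is an $(F,\ep)$-summand for $\omega$-almost all $n$. Its unit has trace $1-\delta$.
\end{proof}

\section{Permanence properties}\label{sec_perm}

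Throughout this section, $A$ is a simple unital infinite dimensional C*-algebra with tracial rank zero, $A\subseteq B$ is a unital inclusion, and $E\colon B\to A$ is a conditional expectation of finite index in the sense of \cite{Wa}. That is, there are $v_1,\dots,v_n\in B$ with $b=\sum_iv_iE(v_i^*b)$ for all $b\in B$. Replacing this family by $1,v_1-E(v_1),\dots,v_n-E(v_n)$, we may assume that $v_1=1$.

By \cite[Theorem~3.3]{Iz}, $B$ is a finite direct sum of simple C*-algebras. If $z$ is a minimal central projection, then $E(z)$ is a positive scalar, and $b\mapsto E(z)^{-1}E(b)z$ is a finite index expectation from $Bz$ onto $Az\cong A$. Until Theorem~\ref{thm_index} we therefore assume that $B$ is simple.

The central element $\lambda=\sum_iv_iv_i^*$ is then a scalar, and $b\leq\lambda E(b)$ for $b\in B_+$ \cite{Wa}. The formula $\kappa(b)=[E(v_i^*bv_j)]_{i,j}$ defines an injective homomorphism $\kappa\colon B\to M_n(A)$. With $v$ the row $(v_1,\dots,v_n)$, we have
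\begin{equation}\label{eq_kappa}
b=v\kappa(b)v^*.
\end{equation}
For $\sigma\in T(A)$, the trace $\sigma\circ\kappa$ has norm between $1$ and $n$. In particular, $T(B)\ne\varnothing$.

\begin{lma}\label{lem_inj}
For every $\tau\in T(B)$, the algebra $N_\tau$ is injective. If $\tau$ is extreme and $\tau=\tau\circ E$, then $\tau$ is tracially AF.
\end{lma}

\begin{proof}
Let $\sigma=\tau|_A$. By \eqref{eq_kappa}, $\tau\leq\lambda\,\sigma\circ\kappa$. So $N_\tau$ is a direct summand of the weak closure of $\kappa(B)$ in $M_n(N_\sigma)$, and it is injective by (F1) and (F3).

If $\tau=\tau\circ E$, then $\sigma(\kappa(b))=\sum_i\tau(v_i^*bv_i)=\lambda\tau(b)$. Thus $\tau$ extends to a tracial state on $\kappa(1)M_n(A)\kappa(1)$, and Lemma~\ref{lem_extend} applies.
\end{proof}

\begin{prop}\label{prop_C}
$B$ has Property~$(\mathrm C)$.
\end{prop}

\begin{proof}
Let $x\in B_+$ be nonzero. We first find a nonzero projection $q\in A$ with $q\precsim x$ in $B$. By functional calculus, we may assume that $x$ is a contraction which acts as a unit on some nonzero element of $B$. Then $1$ is an eigenvalue of $x$ of infinite multiplicity in every irreducible representation.

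Let $e$ be a minimal projection of $A^{**}\subseteq B^{**}$. If $e'\leq e$ is a nonzero projection in $B^{**}$, then $E^{**}(e')\in\C e$ and $e'\leq\lambda E^{**}(e')$, so $E^{**}(e')\geq\lambda^{-1}e$. Hence $e$ is a finite sum of minimal projections of $B^{**}$. Kadison's transitivity theorem for finitely many inequivalent irreducible representations \cite[2.8.3]{Di} gives a unitary $u\in B$ with $xue=ue$.

Put $y=1-u^*xu\geq0$. Then $E(y)e=E^{**}(ye)=0$, so $E(y)$ is not invertible. As $A$ has real rank zero, there is a nonzero projection $q\in A$ with $\|qE(y)q\|<\lambda^{-1}$. Then $\|q-qu^*xuq\|=\|qyq\|<1$, and so $q\precsim x$.

Set $\delta=n^{-1}\min_{\sigma\in T(A)}\sigma(q)$. Let $b$ be a positive matrix over $B$ with $\sup_\tau d_\tau(b)<\delta$. Then $d_\sigma(\kappa(b))<\sigma(q)$ for all $\sigma\in T(A)$. By \eqref{eq_kappa} and (F1), $b\precsim\kappa(b)\precsim q\precsim x$.
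\end{proof}

\begin{prop}\label{prop_gamma}
$B$ has Property~$(\Gamma)$.
\end{prop}

\begin{proof}
Let $S\subseteq B$ be a separable unital C*-subalgebra. Given $\eta>0$ and $d_0\in\mathbb N$, we will find a unitary $U\in B_\omega\cap S'$ such that
\begin{equation}\label{eq_haar}
|\sigma(bU^d)|\leq\eta\|b\|\qquad(b\in S,\ 1\leq|d|\leq d_0)
\end{equation}
for all limit traces $\sigma$. This suffices. Indeed, a diagonal argument then gives $U$ with $\sigma(bg(U))=\sigma(b)\int_{\mathbb T}g$ for all $g\in C(\mathbb T)$. Taking $k$ orthogonal functions $0\leq g_i\leq1$ with integrals close to $1/k$, and using a diagonal argument again, we get Property~$(\Gamma)$.

Choose an integer $k$ with $8\lambda^2/k<\eta/2$. Set $m=k^2$, $K=8m^3$, and $t_0=(d_0mK^2)^{-1}$. Choose $L\in\mathbb N$ with $(1-t_0^2/2)^{L/4}<\eta/2$.

\emph{Step 1: commuting maps.}
Define a u.c.p.\ map on $B_\omega$ by $\Psi(a)=\lambda^{-1}\sum_iv_iav_i^*$, and extend $E$ to $B_\omega$. If $b\in B_\omega$ and $a$ commutes with all $E(v_j^*bv_i)$, then
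\[
b\Psi(a)=\lambda^{-1}\sum_{i,j}v_jE(v_j^*bv_i)av_i^*
=\lambda^{-1}\sum_{i,j}v_jaE(v_j^*bv_i)v_i^*=\Psi(a)b.
\]
For every separable $S_0\subseteq A_\omega$, there is a homomorphism $\iota\colon M_k\to A_\omega\cap S_0'$ with $\sigma(\iota(1))=1$ for all limit traces. To see this, take summands $D\subseteq A$ as in (F1) and apply (F2) to the corners of $A$ which make up $1_DA1_D\cap D'$. Inductively, we obtain such homomorphisms $\iota_1,\dots,\iota_{KL}$ for which the ranges of the maps $\phi_l=\Psi\circ\iota_l$ commute with each other and with $S$. Let $C$ be the separable C*-algebra generated by $S$ and these ranges.

Let $h_1,\dots,h_m$ be a selfadjoint orthonormal basis of $(M_k,\Tr)$, and put
\[
x_j^l=\phi_l(h_j),\qquad T_l=\sum_j(x_j^l)^2=\sum_{a,b}\phi_l(e_{ab})\phi_l(e_{ba}).
\]
Divide $\{1,\dots,KL\}$ into $L$ blocks $\Lambda$ of size $K$, and define
\[
H_\Lambda=\sum_{\substack{l,l'\in\Lambda\\ l<l'}}\ \sum_{j=1}^m x_j^lx_j^{l'},\qquad
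U=\exp\Big(it_0\sum_\Lambda H_\Lambda\Big).
\]
The $H_\Lambda$ are commuting selfadjoint elements of norm at most $mK^2$.

\emph{Step 2: $T_l$ is rarely small.}
Fix a limit trace $\sigma$, and let $\sigma|_C=\int\rho\,d\nu(\rho)$ be its central decomposition into extreme tracial states. Call $l$ \emph{bad} for $\rho$ if $\rho(T_l)<2$. Fix $l$, and let $z\in\pi_\sigma(B_\omega)''$ be the central projection of $\pi_\sigma(C)''$ corresponding to the set of $\rho$ for which $l$ is bad.

The matrix $P=k^{-1}[\iota_l(e_{ab})]_{a,b}$ is a projection, with $\sigma(P)=1/k$ and $\sigma(zP)=\sigma(z)/k$. Since $v_1=1$, the matrix $Y=k^{-1}[\phi_l(e_{ab})]_{a,b}$ satisfies $Y\geq\lambda^{-1}P$. Using this and the Cauchy--Schwarz inequality,
\[
2\sigma(z)\geq\sigma(zT_l)=k^2\sigma((zYz)^2)\geq\frac{k^2}{\lambda^2}\sigma((PzP)^2)
\geq\frac{k^2}{\lambda^2}\,\frac{\sigma(zP)^2}{\sigma(P)}=\frac{k}{\lambda^2}\sigma(z)^2.
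\]
So $\sigma(z)\leq2\lambda^2/k$. By Markov's inequality, outside a set of $\nu$-measure less than $\eta/2$, at most a quarter of the indices are bad. Fix $\rho$ outside this set. There are then at least $L/2$ blocks in which at most half of the indices are bad. Let $\Lambda$ be one of them.

\emph{Step 3: the variance of $H_\Lambda$.}
The images of $S$ and of the $C^*(1,\phi_l(M_k))$ commute and generate the finite factor $\pi_\rho(C)''$. So each of them generates a factor, and $\rho$ is multiplicative on products of elements taken from distinct ones.

Put $y_j^l=x_j^l-\rho(x_j^l)$ and $\Sigma_l=[\rho(y_j^ly_{j'}^l)]_{j,j'}$. This is a real positive semidefinite matrix with trace at most $m$. Since $\rho\circ\phi_l$ is a positive functional of norm at most one, $\sum_j\rho(x_j^l)^2\leq1$. Hence $\Tr(\Sigma_l)\geq1$ if $l$ is not bad.

The element $H_\Lambda$ is the sum of $\sum_{l<l'}\sum_jy_j^ly_j^{l'}$, a linear combination of the $y_j^l$, and a scalar. These three terms are orthogonal in $L^2(\rho)$, as are the contributions of distinct pairs $l<l'$. Therefore, with indices in $\Lambda$,
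\begin{align*}
\rho(H_\Lambda^2)-\rho(H_\Lambda)^2&\geq\sum_{l<l'}\Tr(\Sigma_l\Sigma_{l'})
=\frac12\Tr\Big(\Big(\sum_l\Sigma_l\Big)^2-\sum_l\Sigma_l^2\Big)\\
&\geq\frac12\Big(\frac{K^2}{4m}-Km^2\Big)\geq1.
\end{align*}
Let $\mu$ be the spectral distribution of $H_\Lambda$ under $\rho$. Since $\cos x\leq1-x^2/4$ for $|x|\leq2$, we have, for $1\leq|d|\leq d_0$,
\[
|\rho(e^{idt_0H_\Lambda})|^2=\iint\cos(dt_0(s-s'))\,d\mu(s)\,d\mu(s')\leq1-t_0^2/2.
\]
Multiplying over the blocks gives $|\rho(bU^d)|\leq(\eta/2)\|b\|$ for $b\in S$. Integration with respect to $\nu$ proves \eqref{eq_haar}.
\end{proof}

We now drop the assumption that $B$ is simple.

\begin{thm}\label{thm_index}
Let $A$ be a simple unital infinite dimensional C*-algebra with tracial rank zero, and let $A\subseteq B$ be a unital inclusion with a conditional expectation $E$ of finite index.
\begin{enumerate}
\item $B$ has real rank zero if and only if $K_0(B)$ has dense image in $\Aff(T(B))$.
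\item $B$ has tracial rank zero if and only if it has real rank zero and every extreme $\tau\in T(B)$ with $\tau\neq\tau\circ E$ is tracially AF.
\item If $A$ is exact, then $B$ has tracial rank zero if and only if it has real rank zero and all its tracial states are quasidiagonal.
\item If $A$ is separable and exact and $B$ satisfies the UCT, then $B$ has tracial rank zero if and only if it has real rank zero.
\end{enumerate}
\end{thm}

\begin{proof}
An extreme trace is supported on one simple direct summand of $B$, whereas $\tau\circ E$ is faithful. So if $B$ is not simple, the condition in (2) concerns all extreme traces. Treating the direct summands separately, we may thus assume that $B$ is simple. It has Properties~$(\mathrm C)$ and~$(\Gamma)$ by Propositions~\ref{prop_C} and~\ref{prop_gamma}.

Part (1) is Proposition~\ref{prop_rr}. The forward implications in (2)--(4) follow from (F1). The converse in (2) follows from Lemma~\ref{lem_inj} and Theorem~\ref{thm_criterion}. If $A$ is exact, then so is $B\cong\kappa(B)$. So (3) follows from (2), Lemma~\ref{lem_inj}, and Proposition~\ref{prop_exact}.

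Finally, every $\tau\in T(B)$ is faithful, and it is amenable because $N_\tau$ is injective. Faithful amenable traces on separable exact C*-algebras satisfying the UCT are quasidiagonal \cite{Gabe}. So (4) follows from (3).
\end{proof}

\section{Crossed products}\label{sec_cross}

In this section we prove the two theorems of the introduction. We write $u_g$ for the canonical unitaries in the multiplier algebra of a crossed product.

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have $B=\bigoplus_g pA\alpha_g(p)u_g$ as a vector space. Since $A$ is simple, for each $g$ there are finitely many $x_{g,i}\in pA\alpha_g(p)$ with $\sum_ix_{g,i}x_{g,i}^*=p$. The elements $v_{g,i}=x_{g,i}u_g$ satisfy $b=\sum_{g,i}v_{g,i}E(v_{g,i}^*b)$ for $b\in B$. Thus Theorem~\ref{thm_index} applies to $pAp\subseteq B$.

The projection $p$ is full in $A\rtimes_\alpha G$. So $A\rtimes_\alpha G$ is a finite direct sum of simple algebras, Morita equivalent to those which make up $B$. Parts \eqref{main1}--\eqref{main4} follow from Morita invariance of real rank zero, tracial rank zero, and the UCT. The last assertion follows in the same way, since $A^\alpha$ is isomorphic to the corner of $A\rtimes_\alpha G$ defined by $|G|^{-1}\sum_gu_g$.
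\end{proof}

\begin{cor}
Let $A$ and $\alpha$ be as in Theorem~\ref{thm_main}. If $A\rtimes_\alpha H$ has real rank zero for every cyclic subgroup $H\subseteq G$, then $A\rtimes_\alpha G$ has real rank zero. Under the hypotheses of Theorem~\ref{thm_main}\eqref{main4}, it then has tracial rank zero.
\end{cor}

\begin{proof}
A selfadjoint element of $B$ is a sum of selfadjoint elements of the algebras $p(A\rtimes_\alpha H)p$ with $H$ cyclic. Apply Theorem~\ref{thm_main}\eqref{main1} first to each $H$ and then to $G$.
\end{proof}

\begin{rem}\label{rem_FG}
Suppose that $\alpha$ has the weak tracial Rokhlin property. By Theorem~1.2, Proposition~4.2, and the proof of Proposition~5.1 in \cite{FG}, we can take $p$ invariant, and the action on $pAp$ has the tracial Rokhlin property. For $\tau\in T(B)$, $a\in pAp$, and $g\neq1$, Rokhlin projections $(e_h)_{h\in G}$ give
\[
\tau(au_g)\approx\sum_h\tau(e_hau_ge_h)\approx\sum_h\tau(ae_he_{gh}u_g)=0
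\]
with arbitrarily small errors. So $\tau=\tau\circ E$ for all $\tau$. By (F2), the image of $K_0(pAp)$ is then already dense in $\Aff(T(B))$, and the condition on traces in Theorem~\ref{thm_main}\eqref{main2} is vacuous. Thus the crossed product and the fixed point algebra have tracial rank zero, as in \cite[Theorem~1.4]{FG}.
\end{rem}

\subsection{A building block}

Fix a nontrivial finite group $G$. Let $V=\C\delta_*\oplus\ell^2(G)$, and let $w_g$ act on $V$ by $w_g\delta_*=\delta_*$ and $w_g\delta_h=\delta_{gh}$.

As in \cite{Oz}, let $\pi_0$ be the trivial representation of $\mathrm{SL}_3(\mathbb Z)$. For $j\geq1$, let $\pi_j$ be its representation on the functions with sum zero on the projective plane over $\mathbb F_p$, where $p$ is the $j$th prime. This representation has dimension $p^2+p$, and it is irreducible by double transitivity. We realize $\pi_j$ by real matrices on $\C^{d_j}$, with the standard inclusions $\C^{d_j}\subseteq\C^{d_{j+1}}$. We have $d_0=1$, and Bertrand's postulate gives $d_j<d_{j+1}\leq6d_j$. For $n\geq0$, set
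\[
K_n=\bigoplus_{j=0}^n\C^{d_j}\otimes(\C^7)^{\otimes(n-j)}\otimes V.
\]
We call the $j$th term \emph{level $j$}. In $\prod_nB(K_n)$, let $z_n$ be the unit of $B(K_n)$, and let $P_m$ be the projection onto the levels $j\leq m$.

For $n\geq m$, identify $P_mK_n$ with $K_m\otimes(\C^7)^{\otimes(n-m)}$ by splitting off the last $n-m$ copies of $\C^7$. Let $I_m$ consist of the sequences $(x_n)$ such that, for $n\geq m$, $x_n$ is $x_m\otimes1$ on $P_mK_n$ and zero on its complement. Then $I_m\cong\bigoplus_{n\leq m}B(K_n)$ has unit $P_m$, and $I_m\subseteq I_{m+1}$. Let $I$ be the closure of $\bigcup_mI_m$. It contains every $B(K_n)$.

Let $X=\{1,4,9,\dots\}$. Let $Q_j\in B(V)$ be the projection onto $\C\delta_*$ if $j\in X$, and let $Q_j=1$ otherwise. Write $\epsilon_1,\epsilon_2,\dots$ for standard basis vectors. Define $C\subseteq\prod_nB(K_n)$ to be the C*-algebra generated by $I$ and the following elements:
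\begin{enumerate}
\item the unitaries $\pi(\gamma)$, $\gamma\in\mathrm{SL}_3(\mathbb Z)$, acting as $\pi_j(\gamma)\otimes1\otimes1$ on level $j$;
\item the contractions $W_1,\dots,W_7$, where $W_l$ vanishes on level $n$ of $K_n$ and maps level $j<n$ to level $j+1$ by
\[
\xi\otimes(\epsilon_{l'}\otimes\xi')\otimes\delta\longmapsto\delta_{ll'}\,\xi\otimes\xi'\otimes Q_j\delta;
\]
\item the projections $Y_h$, $h\in G$, which project the factor $V$ onto $\C\delta_h$ on the levels in $X\cup(X+1)$ and vanish on the other levels.
\end{enumerate}
The algebra $C$ is separable and unital. If $x$ is one of these generators or its adjoint, then $xP_m\in I_{m+1}$. So $I$ is an AF ideal of $C$. The automorphisms $\beta_g=\Ad(1\otimes1\otimes w_g)$ fix $\pi(\gamma)$, $W_l$, and $P_m$, permute the $Y_h$, and preserve each $I_m$. They define an action $\beta$ of $G$ on $C$.

\begin{lma}\label{lem_berg}
There are projections $p_k\in I$ with $p_k\geq P_{k^2}$ and $\|[p_k,x]\|\to0$ for all $x\in C$.
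\end{lma}

\begin{proof}
Let $p_k$ act as $1\otimes1\otimes r_j$ on level $j$, where $r_j=1$ for $j\leq k^2$ and $r_j=0$ for $j>(k+1)^2$. For $j=k^2+1+i$ with $0\leq i\leq2k$, let $r_j$ be the projection onto the span of
\[
\cos\Big(\frac{\pi i}{4k}\Big)\delta_*+\sin\Big(\frac{\pi i}{4k}\Big)\delta_1.
\]
Then $p_k\in I_{(k+1)^2}$. It commutes with $I_{k^2}$ and with $\pi(\gamma)$. It commutes with $Y_h$ because $r_j$ is diagonal for $j\in X\cup(X+1)$. Finally, $r_{j+1}Q_j-Q_jr_j$ is zero for $j\leq k^2$ and for $j\geq(k+1)^2$, and has norm at most $\pi/(4k)$ otherwise. So $\|[p_k,W_l]\|\leq\pi/(4k)$.
\end{proof}

The next lemma is the obstruction to tracial rank zero.

\begin{lma}\label{lem_obstruction}
Let $g\in G\setminus\{1\}$, and let $B$ be a C*-algebra containing $C\rtimes_\beta\langle g\rangle$ unitally. Every tracially AF $\tau\in T(B)$ satisfies
\[
|\tau(P_0u_g)|\leq\sum_{n\geq0}\tau(z_n).
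\]
\end{lma}

\begin{proof}
Let $\ell$ be the order of $g$, let $\zeta=e^{2\pi i/\ell}$, and let $u_g=\sum_{a\in\mathbb Z/\ell\mathbb Z}\zeta^a\chi_a$ be the spectral decomposition. As $\langle g\rangle$ acts freely on $G$, there is a linear combination $Y$ of the $Y_h$, with coefficients of modulus one, such that $\beta_g(Y)=\zeta Y$. Then $Y\chi_a=\chi_{a+1}Y$.

Let $\mathcal P=\prod_{j\geq0}M_{d_{j+1}}$. An element $y\in C\otimes\mathcal P$ is determined by its coordinates $y_j\in C\otimes M_{d_{j+1}}$. Put $\Omega_j=d_j^{-1/2}\sum_{i\leq d_j}\epsilon_i\otimes\epsilon_i$. Let $e_j\in C\otimes M_{d_j}$ be the projection onto $\Omega_j\otimes(\C^7)^{\otimes(n-j)}\otimes V$ in level $j$ of each $K_n\otimes\C^{d_j}$. By Schur's lemma, $e_j$ projects onto the invariant vectors of $\pi\otimes\pi_j$. Since $\mathrm{SL}_3(\mathbb Z)$ has property~(T), its full group C*-algebra contains the Kazhdan projection. Its images under $\pi\otimes(\pi_j)_j$ and $\pi\otimes(\pi_{j+1})_j$ are
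\[
e=(e_j)_j\in C\otimes\mathcal P\qquad\text{and}\qquad f=(e_{j+1})_j\in C\otimes\mathcal P.
\]

Let $c=((d_{j+1}/d_j)^{1/2})_j$ and the characteristic function $1_X$ be regarded as central elements of $\mathcal P$. Define
\[
S_l=f(W_l\otimes c)e,\qquad e'=e(Y^*Y\otimes1_X),\qquad f'=f(Y^*Y\otimes1_X).
\]
We have $\langle\Omega_j,\Omega_{j+1}\rangle=(d_j/d_{j+1})^{1/2}$. So for $j<n$, the $j$th coordinate of $S_l$ sends $\Omega_j\otimes(\epsilon_{l'}\otimes\xi')\otimes\delta$ to $\delta_{ll'}\Omega_{j+1}\otimes\xi'\otimes Q_j\delta$. Consequently,
\begin{equation}\label{eq_ladder}
S_lS_{l'}^*=\delta_{ll'}(f-f'),\qquad e=\sum_{l=1}^7S_l^*S_l+e'+t,
\end{equation}
where $t$ is a projection with $t_j\leq e_j(z_j\otimes1)$. All elements in \eqref{eq_ladder} commute with $u_g$. The element $Y\otimes1$ commutes with $e'$ and $f'$ and is unitary on their ranges. Hence the projections $e'\chi_a$ are mutually equivalent in $B\otimes\mathcal P$, and so are the $f'\chi_a$. Also,
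\begin{equation}\label{eq_sizes}
(\tau\otimes\Tr)(e_j)\leq\frac1{d_j},\qquad
(\tau\otimes\Tr)(t_j)\leq\frac{\dim V}{\dim K_j}\tau(z_j)\leq7^{-j}\tau(z_j).
\end{equation}

From now on we suppress $\pi_\tau$. Take a net of summands $D\subseteq N_\tau$ as in Definition~\ref{df_taf}. Let $\psi\colon B\to D$ be compression by $1_D$ followed by a conditional expectation onto $D$. Along the net,
\[
\|y(1_D\otimes1)-(\psi\otimes\id)(y)\|\to0\qquad(y\in B\otimes\mathcal P).
\]
This holds for elementary tensors by the definition of a summand, and extends to all $y$ by density. In particular, $\psi\otimes\id$ is asymptotically multiplicative.

Let $q$ be one of the finitely many projections $e$, $f$, $e'$, $f'$, $f-f'$, $t$, $S_l^*S_l$. Let $q^a\in D\otimes\mathcal P$ be the spectral projection of $(\psi\otimes\id)(q\chi_a)$ for $[1/2,1]$, and set
\[
m_j(q)=\sum_a\zeta^a(\tau\otimes\Tr)(q_j^a).
\]
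Far enough along the net, $\|q\chi_aq^a-q^a\|<1$, so $q^a\precsim q\chi_a$ in $N_\tau\otimes\mathcal P$. Moreover, the finitely many orthogonal sum relations and equivalences among the $q\chi_a$ found above hold among the classes $[q^a]\in K_0(D\otimes\mathcal P)$. Thus, simultaneously for all $j$, we have $m_j(e')=m_j(f')=0$ and
\[
m_j(e)=7m_j(f)+m_j(t)=7m_{j+1}(e)+m_j(t).
\]
For fixed $D$, the values of $\tau\otimes\Tr$ on nonzero projections over $D$ are bounded away from zero. So \eqref{eq_sizes} gives $m_j(e)=0$ for large $j$. It also gives $|m_j(t)|\leq7^{-j}\tau(z_j)$. Therefore
\[
|m_0(e)|=\Big|\sum_j7^jm_j(t)\Big|\leq\sum_j\tau(z_j).
\]
Finally, $e_0=P_0\otimes e_{11}$ and $\tau(1_D)\to1$, so $m_0(e)\to\tau(P_0u_g)$ along the net.
\end{proof}

\subsection{The example}

We make the building block simple by adding finite dimensional representations, as in \cite{Da00}. We weight them by projections chosen to make $1-P_n$ small in the Cuntz order while changing one distinguished trace very little.

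\begin{proof}[Proof of Theorem~\ref{thm_example}]
Put $\widetilde C=C\rtimes_\beta G$. Let $\rho_n\colon\widetilde C\to B(K_n)$ be the coordinate representation, with $u_g\mapsto1\otimes1\otimes w_g$, and let $\mu=\lim_\omega\mathrm{tr}\circ\rho_n$. Since $\sum_jd_j7^{-j}\leq7$, with $\gamma_0=(7\dim V)^{-1}$ we have
\begin{equation}\label{eq_mu}
\mu(z_n)=0,\qquad\lim_n\mu(P_n)=1,\qquad\mu(P_0u_g)\geq\gamma_0\quad(g\in G).
\end{equation}

\emph{The inductive system.}
Set $r_1=1$. Given $r_m$, let $R_m=(\rho_0\oplus\dots\oplus\rho_m)^{\oplus2}$, and let $k_m$ be its dimension. For an even positive integer $a_m$ and an integer $n_m>n_{m-1}$ (with $n_0=0$), to be chosen below, put
\[
q_m=1\oplus(1-P_{n_m})^{\oplus a_mr_m}.
\]
Define an injective homomorphism $\varphi_m$ from $\widetilde C$ to a matrix algebra $M_{s_m}(\widetilde C)$ by
\[
\varphi_m(xu_g)=(xu_g)^{\oplus a_m}\oplus\big(u_gq_m\otimes R_m(xu_g)\big)\qquad(x\in C,\ g\in G).
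\]
Set $r_{m+1}=r_ms_m$, and apply $\varphi_m$ entrywise to get $M_{r_m}(\widetilde C)\to M_{r_{m+1}}(\widetilde C)$. Write the image of $b$ as $b^{(1)}+b^{(2)}$, according to the two terms above. Then $b^{(1)}$ consists of $a_m$ copies of $b$, and $b\mapsto b^{(2)}$ has finite dimensional range.

Let $1_m\in M_{r_m}(C)$ be the image of the unit of the first algebra. In bases compatible with the levels, $1_m$ is diagonal. Its entries are among $0$, $1$, and $1-P_{n_i}$ with $i<m$, and at least one of them is $1$. So $1_m$ is full, and it commutes with every projection $p\geq P_{n_m}$ of $C$, acting diagonally. Define
\[
A_m=1_mM_{r_m}(C)1_m,\quad B_m=1_mM_{r_m}(\widetilde C)1_m,\quad
A=\varinjlim A_m,\quad B=\varinjlim B_m.
\]
The image $U_g\in B_m$ of $u_g\in B_1$ lies in $M_{r_m}(C)u_g$. So it normalizes $A_m$, and $B_m=\bigoplus_gA_mU_g$. Thus $B=A\rtimes_\alpha G$ with $\alpha_g=\Ad(U_g)$.

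Let $\mu_m\in T(B_m)$ be the normalized restriction of $\mu\otimes\Tr$. For $b\in B_m$,
\begin{gather*}
(\mu\otimes\Tr)(b^{(1)})=a_m(\mu\otimes\Tr)(b),\\
(\mu\otimes\Tr)(1_m^{(2)})\leq k_mr_m\big(1+a_mr_m\mu(1-P_{n_m})\big).
\end{gather*}
Choosing first $a_m$ and then $n_m$ large, we arrange that $\|\mu_{m+1}|_{B_m}-\mu_m\|<2^{-m-1}\gamma_0$. The $\mu_m$ then converge to some $\mu_\infty\in T(B)$ with
\begin{equation}\label{eq_close}
\big\|\mu_\infty|_{\widetilde C}-\mu\big\|<\gamma_0/2.
\end{equation}

\emph{$A$ is simple with tracial rank zero.}
Put $h_m=(1_m(1-P_{n_m}))^{(1)}\in A_{m+1}$, so that $h_m\precsim q_m$ over $C$. Let $x\in(A_n)_+$ be nonzero. Its image in $A_m$ contains $x$ as a direct summand, and the $\rho_i$ separate the points of $C$. So for large $m$ this image is not annihilated by $R_m$. Hence the image of $x$ in $A_{m+1}$ dominates $q_m$ in the Cuntz order over $C$. It is therefore full in $A_{m+1}$, and it dominates $h_m$. Thus $A$ is simple, and by approximation,
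\begin{equation}\label{eq_small}
\text{for every nonzero $x\in A_+$, we have $h_m\precsim x$ for all large $m$.}
\end{equation}
Since $A$ is infinite dimensional, it follows that $\sup_{\tau\in T(B)}\tau(h_m)\to0$.

Let $F\subseteq A_m$ be finite and selfadjoint, and let $\ep>0$. By Lemma~\ref{lem_berg}, for large $k$ with $k^2\geq n_m$ the projection $p=1_mp_k$ commutes with $F$ up to $\ep/2$. The corner $pA_mp$ is AF, since $p\in M_{r_m}(I)$. Choose a unital finite dimensional subalgebra $D\subseteq pA_mp$ containing $pFp$ up to $\ep/2$. Then $D^{(1)}+A_m^{(2)}\subseteq A_{m+1}$ is an $(F,\ep)$-summand, and the complement of its unit is $(1_m-p)^{(1)}\leq h_m$. By \eqref{eq_small}, $A$ has tracial rank zero.

\emph{$B$ has real rank zero.}
For selfadjoint $b\in B_m$ and $\tau\in T(B)$,
\[
\big|\tau(b)-\tau\big((P_{n_m}bP_{n_m})^{(1)}+b^{(2)}\big)\big|\leq\|b\|\tau(h_m).
\]
The element $P_{n_m}bP_{n_m}$ lies in the AF algebra $1_mM_{r_m}(I\rtimes G)1_m$, and $b^{(2)}$ has finite spectrum. Letting $m\to\infty$, we see that the real span of the image of $K_0(B)$ is dense in $\Aff(T(B))$. Each $\varphi_m$ is a sum of two copies of a homomorphism, so $K_0(B)$ is $2$-divisible. Its image is therefore dense, and Theorem~\ref{thm_main}\eqref{main1} applies.

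\emph{Every $\tau\in T(B)$ is quasidiagonal.}
Since $1_m$ is full, the trace $b\mapsto\tau(b^{(1)})$ on $B_m$ is the restriction of $\sigma_0\otimes\Tr$ for a bounded positive trace $\sigma_0$ on $\widetilde C$. Let $\sigma_1(x)=\lim_k\sigma_0(xP_k)$ be the part of $\sigma_0$ carried by the ideal $I\rtimes G$. The restriction of $(\sigma_0-\sigma_1)\otimes\Tr$ to $B_m$ has norm at most $\tau(h_m)$.

Restriction to the coordinates $n\leq k$ gives a homomorphism $\widetilde C\to I_k\rtimes G$ which is the identity on $I_k\rtimes G$. Composing it with $\sigma_1$ gives a trace of norm at most $\|\sigma_1\|$ which agrees with $\sigma_1$ on $I_k\rtimes G$. Since $\sigma_1(P_k)\to\|\sigma_1\|$, these traces converge weak* to $\sigma_1$.

Adding the trace $b\mapsto\tau(b^{(2)})$, we conclude that $\tau|_{B_m}$ is within $\tau(h_m)$ in norm of a weak* limit of positive traces factoring through finite dimensional algebras. So on any finite subset of $\bigcup_mB_m$, we can approximate $\tau$ by the normalized trace of a finite dimensional representation of some $B_m$. Extending these representations to u.c.p.\ maps on $B$ shows that $\tau$ is quasidiagonal.

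\emph{Conclusion.}
Let $g\neq1$. By \eqref{eq_mu} and \eqref{eq_close}, on $B_1=\widetilde C$ we have
\[
|\mu_\infty(P_0u_g)|>\gamma_0/2\geq\sum_n\mu_\infty(z_n).
\]
By Lemma~\ref{lem_obstruction}, $\mu_\infty$ is tracially AF neither on $B$ nor on $A\rtimes_\alpha\langle g\rangle$. If $\alpha_g$ were inner, then $A\rtimes_\alpha\langle g\rangle$ would be a finite direct sum of copies of $A$, and all its tracial states would be tracially AF. So $\alpha$ is pointwise outer, and $B$ is simple by \cite[Theorem~3.1]{Ki}. By (F1), $B$ does not have tracial rank zero.
\end{proof}

By Theorem~\ref{thm_main}\eqref{main3}, the algebra $A$ in any such example is not exact.

\appendix

\section{Criteria for real rank zero and tracial rank zero}\label{app}

In this appendix, $B$ is a simple unital infinite dimensional C*-algebra with $T(B)\neq\varnothing$ which has Properties~$(\mathrm C)$ and~$(\Gamma)$. The proofs use only Sections~\ref{sec_pre} and~\ref{sec_traces}.

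\subsection{Preliminaries}

We use the following consequence of compactness and the Hahn--Banach theorem.
\begin{itemize}
\item[$(*)$] Let $\mathcal F\subseteq\Aff(T(B))$, and suppose that for each $\tau$ some $f\in\mathcal F$ has $f(\tau)<\delta$. Then there are $f_1,\dots,f_k\in\mathcal F$, not necessarily distinct, with $\max_\tau k^{-1}\sum_if_i(\tau)<\delta$.
\end{itemize}

\begin{lma}\label{lem_comp}
Let $p\in M_m(B)$ be a projection and let $b\in M_m(B)_+$. If $\tau(p)<d_\tau(b)$ for all $\tau\in T(B)$, then $p\precsim b$.
\end{lma}

\begin{proof}
We may assume that $b$ is a contraction. By compactness, after replacing $b$ by a root, there is $\eta>0$ with $\tau(b)>\tau(p)+\eta$ for all $\tau$. Since $B$ is simple and infinite dimensional, there are nonzero positive contractions $c,c_1\in\Her(b)$ with $c_1c=c$ and $\sup_\tau\tau(c_1)<\eta$. Then
\[
b_1=(1-c_1)^{1/2}b(1-c_1)^{1/2}\in\Her(b)
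\]
is orthogonal to $c$, and $\tau(b_1)>\tau(p)$ for all $\tau$. Choose $\delta$ by Property~$(\mathrm C)$ for a nonzero diagonal entry of $c$.

Let $\mathcal X=\overline{b_1M_m(B)p}$. For each $\tau$, the projection $p$ is subequivalent to the support of $b_1$ in $M_m(N_\tau)$, since the corresponding inequality holds for all normal traces. Kaplansky's density theorem gives a contraction $x\in\mathcal X$ with $\tau(p-x^*x)<\delta/2$. By $(*)$, there are contractions $x_1,\dots,x_k\in\mathcal X$ with
\[
\max_\tau\frac1k\sum_i\tau(p-x_i^*x_i)<\frac\delta2.
\]
Apply Property~$(\Gamma)$ to the algebra generated by the entries of $p$, $b_1$, and the $x_i$, and set $x=\sum_ie_i^{1/2}x_i$. This is a contraction in $\overline{b_1M_m(B_\omega)p}$, and $\sigma(x^*x)=k^{-1}\sum_i\sigma(x_i^*x_i)$ for all limit traces $\sigma$. A representing sequence therefore yields a contraction $y\in\mathcal X$ with $\sup_\tau\tau(p-y^*y)<\delta/2$. Then $\sup_\tau d_\tau((p-y^*y-\frac12)_+)<\delta$, and
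\[
p\precsim y^*y\oplus(p-y^*y-\tfrac12)_+\precsim b_1\oplus c\precsim b.\qedhere
\]
\end{proof}

\subsection{Real rank zero}

The following is an analogue of R{\o}rdam's criterion for exact $\mathcal Z$-stable algebras \cite{Ro}.

\begin{prop}\label{prop_rr}
$B$ has real rank zero if and only if $K_0(B)$ has dense image in $\Aff(T(B))$.
\end{prop}

\begin{proof}
The forward implication is in (F2). Suppose that the image is dense. We claim that for every positive contraction $b\in B$ and every $\eta\in(0,1)$, there is a projection $p\in\Her(b)$ with $\tau(b(1-p))<3\eta$ for all $\tau$.

Choose $k>9/\eta$. For $1\leq i\leq k$, let $g_i$ be $0$ on $[0,(i-1)/k^2]$, $1$ on $[i/k^2,1]$, and linear in between. Take $e_1,\dots,e_k$ from Property~$(\Gamma)$ for $C^*(1,b)$, and put $c=\sum_ie_ig_i(b)$. For a limit trace $\sigma$ we have $\sigma(\sum_ie_i)=1$, and hence $\sigma(e_i-e_i^2)=0$. It follows that $\sigma(c-c^2)\leq1/k$ and $\sigma(b(1-c))\leq1/k$. So there is a positive contraction $c_0\in\Her(b)\subseteq B$ with $\tau(c_0-c_0^2)<2/k$ and $\tau(b(1-c_0))<2/k$ for all $\tau$.

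Let $a=h(c_0)$, where $h$ is $0$ on $[0,1/3]$, $1$ on $[2/3,1]$, and linear in between. Then
\[
d_\tau(a)-\tau(a)\leq\tfrac92\tau(c_0-c_0^2)<\eta,\qquad
\tau(b(1-a))\leq3\tau(b(1-c_0))<\eta.
\]
If $a=0$, take $p=0$. Otherwise, choose $\xi\in K_0(B)$ with $\max(0,\tau(a)-\eta)<\tau(\xi)<\tau(a)$ for all $\tau$. Write $\xi=[p_1]-[p_2]$. Lemma~\ref{lem_comp} gives $p_2\precsim p_1$, so $\xi$ is the class of a projection $p$. By the same lemma, we may take $p\in\Her(a)$. With $s$ the support of $a$ in $N_\tau$,
\[
\tau(b(1-p))\leq\tau(b(1-a))+\tau(s-p)<3\eta.
\]
This proves the claim.

By \cite[Theorem~2.6]{BP}, it now suffices to find, for each positive contraction $b$ and $\ep>0$, a projection $e\in\Her(b)$ with $\|(1-e)b(1-e)\|\leq3\ep$. This is clear if the spectrum of $b$ misses $(0,\ep)$. Otherwise, the claim applied to a suitable function of $b$ gives a nonzero projection $q\in\Her(b)$ orthogonal to $b_1=(b-\ep)_+$. By the claim and Property~$(\mathrm C)$, there is a projection $p\in\Her(b_1)$ such that
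\[
c=((1-p)b_1(1-p)-\ep)_+\precsim q.
\]
The element $c$ is orthogonal to $p$ and $q$. Choose a contraction $x$ such that $xx^*\in qBq$ and $x^*x\in C^*(c)$ acts as a unit on $(c-\ep)_+$. Since $xq=0$, the element $y=x+(q-xx^*)^{1/2}$ satisfies $yy^*=q$. So $r=y^*y$ is a projection in $\Her(b)$. It is orthogonal to $p$ and acts as a unit on $(c-\ep)_+$. Thus $e=p+r$ is as required.
\end{proof}

\subsection{Tracial rank zero}

\begin{thm}\label{thm_criterion}
If $B$ has real rank zero and its extreme tracial states are tracially AF, then $B$ has tracial rank zero.
\end{thm}

\begin{proof}
Let $F\subseteq B$ be finite and selfadjoint, let $\ep>0$, and let $x\in B_+$ be nonzero. Choose $\delta<1$ for $x$ by Property~$(\mathrm C)$. By Lemma~\ref{lem_extreme} and $(*)$, there are $(F,\ep)$-summands $D_1,\dots,D_k\subseteq B$ whose units $p_i$ satisfy $k^{-1}\sum_i\tau(1-p_i)<\delta/2$ for all $\tau$.

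Take $e_1,\dots,e_k$ from Property~$(\Gamma)$ for $C^*(F,D_1,\dots,D_k)$. By Lemma~\ref{lem_proj} in $B_\omega$, there are projections $r_i\in\Her(e_ip_i)\cap D_i'$ with $\|(1-r_i)e_ip_i\|<\delta/(4k)$. They are orthogonal. Hence $D=\sum_ir_iD_i$ is finite dimensional with unit $r=\sum_ir_i$, and every limit trace $\sigma$ satisfies
\[
\sigma(r)\geq\sum_i\sigma(e_ip_i)-\frac\delta4\geq1-\frac{3\delta}4.
\]
For $b\in F$, choose $d_i\in D_i$ with $\|bp_i-d_i\|<\ep$. The elements $(bp_i-d_i)r_i$ lie in the mutually orthogonal algebras $\Her(e_i)$. Therefore
\[
\Big\|br-\sum_id_ir_i\Big\|=\max_i\|(bp_i-d_i)r_i\|<\ep,
\]
and $D$ is an $(F,\ep)$-summand in $B_\omega$. Passing to a representing sequence, we obtain an $(F,\ep)$-summand in $B$ whose unit $p$ satisfies $\sup_\tau\tau(1-p)<\delta$. Then $p\neq0$ and $1-p\precsim x$.
\end{proof}

\end{document}
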